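\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cl}{{\rm cl}}
\newcommand{\si}{{\rm si}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gq}[1]{[#1]_q}

\begin{document}

\title{Kantor's conjecture and sticky matroids in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A matroid can have flats that ought to meet but cannot be made to. In 1974, Kantor conjectured that this never happens in a finite hypermodular matroid, that is, one in which every two hyperplanes form a modular pair. His conjecture is equivalent to the sticky matroid conjecture of Poljak and Turz\'{\i}k. The rank-$3$ contractions of a connected hypermodular matroid simplify to projective planes of a common order $q$. We prove that, when the rank is large in terms of $q$, the matroid is $GF(q)$-representable. Hence, among the simple connected matroids that omit a fixed line as a minor, each conjecture has only finitely many counterexamples. We also show that, in every rank exceeding three, Kantor's conjecture fails once the pairs of hyperplanes through a single element are exempted from its hypothesis.
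\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Matroids are finite unless we say otherwise, and undefined terms can be found in~\cite{oxbook}. The V\'amos matroid $V_8$ has two coplanar lines that meet in no extension. Oxley~\cite{oxext} showed that a structure of this kind is all that can prevent one from adding a prescribed point to the guts of a $3$-separation. We are concerned with the global form of the problem: when can all of the missing points be added, so that a modular matroid results?

A {\it coline} of a rank-$r$ matroid is a flat of rank $r-2$. A matroid is {\it hypermodular} if every two distinct hyperplanes meet in a coline. Kantor~\cite{kantor} conjectured that every hypermodular matroid of sufficiently large rank has a modular extension. As one can add coloops, the condition on the rank has force only for connected matroids. A matroid $M$ is {\it sticky} if every two extensions of $M$ by disjoint sets have an amalgam. Modular matroids are sticky, and Poljak and Turz\'{\i}k~\cite{pt} conjectured the converse, proving it in rank three. Following work of Bachem and Kern~\cite{bk} and Bonin~\cite{bonin}, Hochst\"attler and Wilhelmi~\cite{hw} proved that the two conjectures are equivalent. The classical embedding theorems assume that the obstruction is absent: Kahn's theorem~\cite{kahn} in rank four assumes the bundle condition, and the theorems of Wille~\cite{wille} and Kantor~\cite{kantor} in higher rank require all of the rank-$4$ contractions to be modular or suitably embeddable.

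We shall see that, for each connected hypermodular matroid $M$ of rank at least three, there is an integer $q \ge 2$, the {\it order} of $M$, such that every coline lies in exactly $q+1$ hyperplanes. Our main theorem settles Kantor's conjecture, for each order, in all but finitely many ranks.

\begin{theorem}
\label{main}
For each integer $q \ge 2$, there is an integer $r_0(q)$ such that if $M$ is a connected hypermodular matroid of order $q$ and rank at least $r_0(q)$, then $q$ is a prime power and $M$ is $GF(q)$-representable.
\end{theorem}

In particular, such a matroid has no $V_8$-minor and no non-Desarguesian plane as a minor. By Lemma~\ref{rigid}, the simple matroids in the theorem are exactly the subsets of $PG(r-1,q)$ that meet every codimension-$2$ subspace in a spanning set. These are the {\it strong $2$-blocking sets}. For fixed $q$, their size can be linear in $r$ (see \cite{bt}), so the hypothesis does not make $M$ dense. For sticky matroids, we obtain the following.

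\begin{corollary}
\label{sticky}
For each integer $\ell$, the following are equivalent for every connected matroid $M$ that has no $U_{2,\ell}$-minor and whose rank is sufficiently large in terms of $\ell$.
\begin{itemize}
\item[(i)] $M$ is sticky.
\item[(ii)] Every non-empty modular cut of $M$ is principal.
\item[(iii)] $\si(M)$ is a projective geometry.
\end{itemize}
\end{corollary}

A simple matroid with bounded rank and no $U_{2,\ell}$-minor has bounded size. Thus each of the two conjectures has only finitely many simple connected counterexamples with no $U_{2,\ell}$-minor.

One ingredient of the proof is a local-to-global theorem in which no constant depends on $q$. In contrast to the theorems of Wille and Kantor, it refers to just four contractions.

\begin{theorem}
\label{lift}
Let $M$ be a hypermodular matroid of order $q$ and rank at least seven. If $M$ has a $4$-element independent set $I$ such that $M/i$ is $GF(q)$-representable for all $i$ in $I$, then $M$ is $GF(q)$-representable.
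\end{theorem}

The hypothesis of Theorem~\ref{main} cannot be relaxed even at one element.

\begin{theorem}
\label{sharp}
For every $r \ge 4$, there is a simple connected rank-$r$ matroid $M$ with no $U_{2,11}$-minor and an element $p$ of $M$ such that any two hyperplanes that do not both contain $p$ form a modular pair, yet $M$ has no modular extension.
\end{theorem}

Because $r_0$ depends on $q$, we do not settle either conjecture in full. A proof of the rank-$4$ case, which would give both conjectures, is claimed in a preprint of Shin~\cite{shin}. We know of no published version of it, we have not confirmed it, and we make no use of it. Its key step sets out to exclude $V_8$ by examining a small configuration around it. But an infinite hypermodular matroid can have $V_8$ as a restriction~\cite{hw}, and Theorem~\ref{sharp} shows how nearly the finite statement fails. We therefore treat the conjectures as open.

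Section~\ref{prelim} develops the counting properties of hypermodular matroids. In Section~\ref{lifting}, we prove Theorem~\ref{lift} and deduce that one large projective contraction forces representability. Such a contraction is constructed in Section~\ref{proofsec}, and Theorem~\ref{sharp} is proved in Section~\ref{exceptional}.

\section{Preliminaries}
\label{prelim}

Throughout, $q$ is an integer exceeding one, and $\gq{k} = (q^k-1)/(q-1)$. We say that a matroid {\it has order $q$} if it is hypermodular and each of its colines lies in exactly $q+1$ hyperplanes. This property is preserved by contraction and by simplification. When $q$ is not a prime power, no matroid is deemed to be $GF(q)$-representable. We write $\eps(M)$ for the number of points of $M$.

\begin{lemma}
\label{order}
A connected hypermodular matroid $M$ of rank at least three has order $q$ for some $q \ge 2$.
\end{lemma}

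\begin{proof}
Suppose $E(M) = H_1 \cup H_2$ for hyperplanes $H_1$ and $H_2$. Take $e_1 \notin H_1$ and $e_2 \notin H_2$. As $M$ is connected, some hyperplane $H_3$ avoids both $e_1$ and $e_2$. For $i$ in $\{1,2\}$, let $G_i$ be the hyperplane spanned by $(H_i \cap H_3) \cup e_i$. Any two of $G_i$, $H_i$, and $H_3$ meet in $H_i \cap H_3$. Since each element of $G_1 \cap G_2$ is in $H_1$ or $H_2$, it follows that $G_1 \cap G_2 \subseteq H_1 \cap H_2 \cap H_3$. Hence the last set is a coline, and it equals both $H_1 \cap H_3$ and $H_2 \cap H_3$. As $H_3 \subseteq H_1 \cup H_2$, it also equals $H_3$; a contradiction.

Thus every coline is in at least three hyperplanes. If $F$ is a flat of corank three, then, in $\si(M/F)$, every two lines meet and every point is on at least three lines. So $\si(M/F)$ is a projective plane, and all colines containing $F$ lie in the same number of hyperplanes. Now let $L$ and $L'$ be distinct colines. Take $e$ in $L' - L$ and a corank-$3$ flat $F$ with $L \cap L' \subseteq F \subseteq L$. The coline $\cl(F \cup e)$ lies in as many hyperplanes as $L$ does and has a larger intersection with $L'$. The lemma follows by repeating this step.
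\end{proof}

\begin{lemma}
\label{basic}
Let $M$ have order $q$ and rank $r$.
\begin{itemize}
\item[(i)] Each set $X$ is contained in exactly $\gq{r-r(X)}$ hyperplanes, and each hyperplane contains exactly $\gq{r-1}$ colines.
\item[(ii)] $M$ has no $U_{2,q+2}$-minor, and each rank-$3$ contraction of $M$ simplifies to a projective plane of order $q$.
\item[(iii)] No two cocircuits of $M$ are disjoint, so every cocircuit is spanning.
\end{itemize}
\end{lemma}

\begin{proof}
For the first assertion of (i), it suffices, by contracting $X$, to show that $M$ has $\gq{r}$ hyperplanes. We prove this and the second assertion by induction on $r$, both being clear for $r \le 1$. Let $H$ be a hyperplane and take $e \notin H$. Every other hyperplane contains exactly one of the colines in $H$. Each such coline lies in $q$ hyperplanes besides $H$, exactly one of which contains $e$. By induction, $e$ is in $\gq{r-1}$ hyperplanes. Hence $H$ contains $\gq{r-1}$ colines, and $M$ has $1 + q\gq{r-1} = \gq{r}$ hyperplanes.

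Part (ii) holds because each rank-$2$ contraction has $q+1$ points while, in a rank-$3$ contraction, every two lines meet and every point is on $q+1$ lines. Finally, the intersection of two distinct hyperplanes lies in a third, so their union is not $E(M)$. This gives (iii).
\end{proof}

Let $K$ and $W$ be sets in a rank-$r$ matroid of order $q$. By (i) and inclusion-exclusion, the number of hyperplanes that contain $W$ and avoid $K$ is
\begin{equation}
\label{count}
\sum_{Y \subseteq K} (-1)^{|Y|}\, \gq{r - r(Y \cup W)}.
\end{equation}
This is the count in the critical theorem of Crapo and Rota~\cite{cr}, here obtained without a representation. We shall combine it with two properties of the characteristic polynomial
$$\chi_N(\lambda) = \sum_{Y \subseteq E(N)} (-1)^{|Y|} \lambda^{r(N) - r(Y)}.$$
For $N = M(K_{m+1})$, it equals $(\lambda-1)(\lambda-2)\cdots(\lambda-m)$. For every simple matroid $N$, Rota's sign theorem~\cite{rota} says that $(-1)^{r(N)}\chi_N(0) > 0$.

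The next two theorems are due to Kung~\cite{kung} and to Geelen, Gerards, and Whittle~\cite{ggw}, respectively.

\begin{theorem}
\label{kung}
If $N$ has rank $k$ and no $U_{2,q+2}$-minor, then $\eps(N) \le \gq{k}$. If $k \ge 4$ and equality holds, then $q$ is a prime power and $\si(N) \cong PG(k-1,q)$.
\end{theorem}

\begin{theorem}
\label{cliques}
For all $q$ and $m$, every matroid of sufficiently large rank has a $U_{2,q+2}$-minor, an $M(K_{m+1})$-minor, or two disjoint cocircuits.
\end{theorem}

A set $X$ in a matroid $M$ of order $q$ is {\it full} if $\eps(M|X) = \gq{r(X)}$. The matroid is {\it full} if its ground set is.

A {\it coordinatization} of a rank-$r$ matroid $M$ consists of an $r$-dimensional vector space $V$ over $GF(q)$ and linear forms $f_e$ on $V$, for $e$ in $E(M)$, whose vector matroid is $M$. The {\it label} of a non-zero vector $v$ is $\{e : f_e(v) = 0\}$.

\begin{lemma}
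\label{rigid}
Let $M$ have order $q$ and rank $r \ge 3$. In a coordinatization of $M$, labelling gives a bijection from the $1$-dimensional subspaces to the hyperplanes of $M$. Between any two coordinatizations of $M$, there is a label-preserving semilinear bijection, and it is unique up to a scalar multiple.
\end{lemma}

\begin{proof}
Every hyperplane is a label. As there are $\gq{r}$ hyperplanes and $\gq{r}$ subspaces of dimension one, the first assertion holds. Three distinct $1$-dimensional subspaces lie in a $2$-dimensional subspace if and only if their labels contain a common coline. Hence matching labels gives a collineation between the two projective spaces, and the Fundamental Theorem of Projective Geometry applies.
\end{proof}

\section{Lifting Representations}
\label{lifting}

The first half of the next proof builds a candidate representation from representations of overlapping minors, a familiar step in excluded-minor arguments. The second half shows that the candidate is correct, since otherwise (\ref{count}) would be negative.

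\begin{theorem}
\label{lift2}
Let $M$ have order $q$ and rank $r \ge 7$, and let $I$ be a $4$-element independent set. If $M/i$ is $GF(q)$-representable for all $i$ in $I$, then so is $M$.
\end{theorem}

\begin{proof}
This restates Theorem~\ref{lift}. Write $E$ for $E(M)$. In a coordinatization of a contraction $M/X$, we assign the zero form to each element of $X$. The labels are then the hyperplanes of $M$ that contain $X$.

Let $V_0$ be the space of a coordinatization of $M/I$. For each $i$ in $I$, take a coordinatization of $M/i$ with space $V_i$ and forms $f^i_e$. For $j$ in $I - i$, let $V_{ij}$ be the kernel of $f^i_j$. The restricted forms make $V_{ij}$ into a coordinatization of $M/\{i,j\}$ and $\bigcap_{j \neq i} V_{ij}$ into one of $M/I$. As $r(M/I) \ge 3$, Lemma~\ref{rigid} gives a label-preserving semilinear bijection from $V_0$ to $\bigcap_{j \neq i} V_{ij}$. After applying a field automorphism to the coordinatization of $M/i$, we may assume that this bijection is linear. We use it to regard $V_0$ as a subspace of $V_i$.

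\begin{sublemma}
\label{glue}
The spaces $V_i$ can be embedded in a space $V = V_0 \oplus \langle u_k : k \in I\rangle$ of dimension $r$ so that $V_i = V_0 \oplus \langle u_k : k \neq i \rangle$ and each non-zero vector of $V_i \cap V_j$ has the same label in $V_i$ as in $V_j$.
\end{sublemma}

Let $\theta_{ij} : V_{ij} \to V_{ji}$ be a label-preserving semilinear bijection. It maps $V_0$ to itself and, by Lemma~\ref{rigid}, acts there as a scalar. Scale $\theta_{ij}$ so that it is the identity on $V_0$. Then $\theta_{ij}$ is linear. The uniqueness in Lemma~\ref{rigid} implies that $\theta_{ji} = \theta_{ij}^{-1}$ and that $\theta_{jk}\theta_{ij} = \theta_{ik}$ on $V_{ij} \cap V_{ik}$ for distinct $i$, $j$, and $k$.

For each $k$ in $I$, choose a hyperplane $H_k$ with $H_k \cap I = I - k$. By the last two identities, we can choose vectors $u^i_k$ in $V_i$ with label $H_k$, for $i$ in $I - k$, so that $\theta_{ij}(u^i_k) = u^j_k$. The vectors $u^i_k$ with $k \neq i$ form a basis of $V_i$ modulo $V_0$, and those with $k \notin \{i,j\}$ form a basis of $V_{ij}$ modulo $V_0$. On identifying $u^i_k$ with $u_k$, each $\theta_{ij}$ becomes the identity on $V_i \cap V_j$. This proves \ref{glue}.

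\begin{sublemma}
\label{forms}
For each $e$ in $E$, there is a linear form $f_e$ on $V$ whose restriction to each $V_i$ is $f^i_e$ multiplied by a non-zero scalar.
\end{sublemma}

If some proper subset of $I$ spans $e$, choose $i$ in $I$ outside it; otherwise, choose $i$ in $I$ arbitrarily. Then, for distinct $j$ and $k$ in $I - i$, if $e \in \cl(\{i,j,k\})$, then $e \in \cl(\{j,k\})$.

By \ref{glue}, any two of the forms $f^j_e$ have the same kernel on their common domain. Scale each $f^j_e$ with $j \neq i$ so that it agrees with $f^i_e$ on $V_i \cap V_j$. For distinct $j$ and $k$ in $I - i$, the forms $f^j_e$ and $f^k_e$ now agree on $V_i \cap V_j \cap V_k$. If they are non-zero there, then, being proportional on $V_j \cap V_k$, they agree on $V_j \cap V_k$. If they are zero there, then $e \in \cl(\{i,j,k\})$, so $e \in \cl(\{j,k\})$ and both vanish on $V_j \cap V_k$. Thus the four forms agree pairwise. Their common values on $V_0$ and on the vectors $u_k$ define $f_e$, and \ref{forms} follows.

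Let $M'$ be the vector matroid of the forms $f_e$. For $i$ in $I$, the kernel of $f_i$ is $V_i$. Hence $M'/i = M/i$, and $M'$ and $M$ give the same rank to every set that meets $I$.

\begin{sublemma}
\label{hyps}
Every hyperplane $H$ of $M$ is a hyperplane of $M'$.
\end{sublemma}

This is clear if $H$ meets $I$, so assume it does not. Choose $C \subseteq H$ so that $I \cup C$ is a basis of $M$, and hence of $M'$. Let $N = M/C$ and $N' = M'/C$. Both have $I$ as a basis, and their rank functions agree on the sets that meet $I$.

Suppose a set $X$ has rank $s \le 2$ in one of $N$ and $N'$. Then there are $i$ and $j$ in $I$ such that $X \cup i$, $X \cup j$, and $X \cup \{i,j\}$ have ranks $s+1$, $s+1$, and $s+2$ in that matroid, and so in both. By submodularity, $X$ has rank $s$ in both. Thus $N$ and $N'$ have the same loops, points, and lines.

Let $K$ consist of one element from each point of the plane $H - C$ of $N$. Then $r_N(Y) = \min\{r_{N'}(Y),3\}$ for all $Y \subseteq K$. Every plane of $N$ meets $K$, so, by (\ref{count}),
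$$\sum_{Y \subseteq K} (-1)^{|Y|}\,\gq{4 - r_N(Y)} = 0.$$
Now view $N'|K$ as a restriction of $PG(3,q)$, and suppose $r_{N'}(K) = 4$. Applying (\ref{count}) in $PG(3,q)$ and subtracting the last equation, we find that the number of planes of $PG(3,q)$ avoiding $K$ is
$$\sum_{Y \subseteq K} (-1)^{|Y|}\,\gq{4 - r_{N'}(Y)} = -\sum_{Y \subseteq K,\ r_{N'}(Y) = 4} (-1)^{|Y|} = -\chi_{N'|K}(0).$$
This is negative by Rota's sign theorem; a contradiction.

Hence $K$ spans a plane $P$ of $PG(3,q)$. By Lemma~\ref{basic}(i), pairs of elements of $K$ span $\gq{3}$ distinct lines, so they span every line of $P$. An element of $\cl_{N'}(K)$ is therefore on a line spanned by two elements of $K$. That line is also a line of $N$, so the element is in $H - C$. Thus $\cl_{N'}(K) = H - C$, and \ref{hyps} holds.

The matroid $M$ has $\gq{r}$ hyperplanes, while $M'$ has at most that many. By \ref{hyps}, the two have the same hyperplanes, so $M = M'$.
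\end{proof}

We draw three consequences, each from the one before. The first is close to a theorem of Geelen and Kapadia~\cite{gk} on matroids with a modular plane.

\begin{lemma}
\label{fullflat}
A matroid $M$ of order $q$ that has a full set $X$ of rank six is $GF(q)$-representable.
\end{lemma}

\begin{proof}
We argue by induction on $r(M)$. If $r(M) = 6$, use Theorem~\ref{kung}. Otherwise, $E(M) - \cl(X)$ contains a cocircuit, so it is spanning. For each of its elements $e$, the set $X$ is full of rank six in $M/e$, so $M/e$ is $GF(q)$-representable. Now apply Theorem~\ref{lift2}.
\end{proof}

The extremal choice in the next proof is a standard device in the study of growth rates of minor-closed classes.

\begin{lemma}
\label{dense}
For all $q \ge 2$ and $\delta > 0$, every matroid $M$ of order $q$ and sufficiently large rank with $\eps(M) \ge \delta q^{r(M)}$ is $GF(q)$-representable.
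\end{lemma}

\begin{proof}
Call a matroid {\it bad} if it has order $q$ and is not $GF(q)$-representable. Let $d(r)$ be the maximum of $\eps(M)/q^r$ over the bad matroids of rank $r$, or zero if there are none. Let $d = \limsup d(r)$. Then $d \le 1$, and we must show that $d = 0$. Assume that $d > 0$, and let $\eta = 1/(8q\gq{6})$. There are simple bad matroids $M$ of arbitrarily large rank $r$ such that, with $n = |E(M)|$,
$$n \ge (1-\eta)dq^r \quad\text{and}\quad d(r-1) \le (1+\eta)d.$$
Take one with $r \ge 7$ and with $n$ large in terms of $q$. Let $G$ be the set of elements $e$ for which $M/e$ is not bad. By Theorem~\ref{lift2}, $r(G) \le 3$, so $|G| \le \gq{3}$.

Call a line {\it short} if it has at most $q$ elements. Suppose $e \notin G$, and let $e$ lie on $s$ short lines. Counting the elements on the lines through $e$ gives
$$n - 1 \le q\,\eps(M/e) - s \le \frac{1+\eta}{1-\eta}\,n - s.$$
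Hence $s \le 3\eta n + 1 \le 4\eta n$, so at most $4q\eta n$ elements lie on short lines through $e$.

We now find full flats $X_0, X_1, \dots, X_6$ that avoid $G$, with $r(X_j) = j$. Let $X_0 = \emptyset$. Given $X_j$ with $j < 6$, choose an element $x$ that is not in $X_j$, is not in $\cl(X_j \cup g)$ for any $g$ in $G$, and is not on any short line meeting $X_j$. This is possible since the number of excluded elements is at most
$$\gq{6}(1 + \gq{3} + 4q\eta n) = \gq{6}(1 + \gq{3}) + n/2 < n.$$
Let $X_{j+1} = \cl(X_j \cup x)$. By the exchange property, $X_{j+1}$ avoids $G$. The lines joining $x$ to the elements of $X_j$ show that $|X_{j+1}| \ge 1 + q\gq{j} = \gq{j+1}$, so $X_{j+1}$ is full. The existence of $X_6$ contradicts Lemma~\ref{fullflat}.
\end{proof}

\begin{lemma}
\label{fullminor}
For each $q \ge 2$, there is an integer $k$ such that every matroid of order $q$ with a full contraction of rank $k$ is $GF(q)$-representable.
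\end{lemma}

\begin{proof}
Choose $k \ge 7$ so that Lemma~\ref{dense}, with $\delta = q^{-4}$, applies in all ranks from $k$ on. Let $M/C$ be full of rank $k$, where $C$ is independent. We argue by induction on $|C|$. If $|C| \le 3$, then $\eps(M) \ge \gq{k} \ge q^{r(M)-4}$, and Lemma~\ref{dense} applies. If $|C| \ge 4$, then, by induction, $M/e$ is $GF(q)$-representable for all $e$ in $C$, and Theorem~\ref{lift2} applies.
\end{proof}

\section{The Proof of the Main Result}
\label{proofsec}

It remains to find a large full contraction. Starting from a clique, we produce many mutually skew projective planes, and we then use each of these planes to create one new point in a fixed flat. The chains used below are modelled on the stacks of Geelen and Nelson, who described the general structure of matroids with a spanning clique in~\cite{gn}.

In the next two lemmas, $N$ is a matroid of order $q$ and rank $m$ that has $M(K_{m+1})$ as a restriction. The vertices of the clique are $0,1,\dots,m$, and we write $uv$ for the edge joining $u$ and $v$. A {\it cell} is a non-empty subset of $\{1,2,\dots,m\}$. Disjoint cells $A_1,\dots,A_s$, together with the set of remaining vertices, partition the vertex set. Let $F(A_1,\dots,A_s)$ be the closure in $N$ of the set of edges that have both ends in the same part. This flat has corank $s$, and contracting it leaves a spanning clique with one vertex for each part. We have
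\begin{equation}
\label{meet}
F(A_1,\dots,A_s) = F(A_1) \cap \dots \cap F(A_s).
\end{equation}
Indeed, the left-hand side is contained in the right-hand side. The latter has corank at least $s$ because, for $a$ in $A_i$, the edge $0a$ is in $F(A_j)$ exactly when $j \neq i$.

A cell $A$ is {\it null} for a subset $W$ of $E(N)$ if $W \subseteq F(A)$. By (\ref{meet}), a union of disjoint cells that are null for $W$ is also null for $W$. If $N$ were represented with the edges $0v$ as the standard basis and the other edges as their differences, then $A$ would be null for $\{w\}$ exactly when the coordinates of $w$ indexed by $A$ sum to zero. So the next lemma is a coordinate-free form of the fact that any $q$ elements of an abelian group of order $q$ have a non-empty zero-sum subsequence.

\begin{lemma}
\label{zerosum}
Let $W \subseteq E(N)$. Every family of $q^{|W|}$ disjoint cells has a non-empty subfamily whose union is null for $W$.
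\end{lemma}

\begin{proof}
First let $W = \{w\}$, and let the cells be $A_1,\dots,A_q$. We may assume that $w \notin F(A_1,\dots,A_q)$. Contracting this flat, we may further assume that $m = q$ and that the cells are singletons. Let $K$ be the edge set of the clique, and suppose no cell is null for $\{w\}$. Every non-spanning subset $Y$ of $K$ lies in some $F(A)$, so $r(Y \cup w) = r(Y) + 1$.

Let $a$ be the number of hyperplanes that avoid $K$, and let $b$ be the number of these that contain $w$. By (\ref{count}), $a = \chi_{N|K}(q)/(q-1) = 0$. Hence $b = 0$. Now
$$\gq{q - r(Y)} - q\,\gq{q - r(Y \cup w)}$$
is one when $Y$ is non-spanning and is zero when $Y$ is spanning. Using (\ref{count}) again, we obtain
$$0 = a - qb = \sum_{Y \subseteq K,\ r(Y) < q} (-1)^{|Y|} = -\chi_{N|K}(0) = \pm q!,$$
a contradiction.

For $|W| > 1$, take $w$ in $W$ and divide the cells into $q$ groups of equal size. By induction, each group yields a union that is null for $W - w$. The union of some of these $q$ unions is null for $\{w\}$, and hence for $W$.
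\end{proof}

\begin{lemma}
\label{planes}
Let $h$ be a positive integer. If $m$ is sufficiently large in terms of $q$ and $h$, then $N$ has a contraction of rank $3h$ with a spanning clique whose vertices other than $0$ are partitioned into $h$ triples so that $\cl(\{0x,0y,0z\})$ is full for each triple $\{x,y,z\}$.
\end{lemma}

\begin{proof}
A {\it block} is an ordered triple $B = (A^1,A^2,A^3)$ of disjoint cells. It is {\it null} for $W$ if all three of its cells are. A {\it witness} for $B$ is a set $W$ of $\gq{3}$ pairwise non-parallel non-loop elements of $N/F(B)$. By Lemma~\ref{basic}(ii), every block has a witness. Let $t = q^{\gq{3}}$.

\begin{sublemma}
\label{witness}
Let $W$ be a witness for $B = (A^1,A^2,A^3)$, and take $a^c$ in $A^c$ for each $c$. Let $D_1,\dots,D_u$ be cells that are null for $W$ and are disjoint from each other and from the cells of $B$. Then $\{0a^1,0a^2,0a^3\}$ spans a full plane of $N/F(B,D_1,\dots,D_u)$. Moreover, $W$ is a witness for every block $B'$ obtained by adjoining some of $D_1,\dots,D_u$ to cells of $B$.
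\end{sublemma}

Let $N' = N/F(B,D_1,\dots,D_u)$, and let $P$ be the plane of $N'$ spanned by the three edges. By (\ref{meet}), $W \subseteq F(D_1,\dots,D_u)$, so $W \subseteq P$. The restriction $N'|W$ is simple since $N/F(B)$ is a contraction of $N'$. Hence $P$ is full. The matroid $N/F(B')$ is also a contraction of $N'$, and the three edges are independent in it. Thus its restriction to $P$ is $N'|P$, and \ref{witness} follows.

A {\it chain} is a sequence $(B_1,W_1),\dots,(B_s,W_s)$ in which all of the cells are disjoint, each $W_i$ is a witness for $B_i$, and $B_j$ is null for $W_i$ whenever $i < j$. The chain is {\it clean} if $B_j$ is null for $W_i$ whenever $i \neq j$. Define $g$ and $g'$ by
$$g(0) = 0, \quad g(s) = 3 + t\,g(s-1), \qquad g'(1) = 1, \quad g'(s) = 1 + 3t\,g'(s-1).$$

\begin{sublemma}
\label{chain}
Given $g(s)$ disjoint cells, there is a chain of length $s$ whose cells are unions of the given cells.
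\end{sublemma}

For $s \ge 1$, use three of the cells to form $B_1$, and choose a witness $W_1$. Divide the others into $g(s-1)$ groups of size $t$. By Lemma~\ref{zerosum}, each group yields a cell that is null for $W_1$. Applying induction to these new cells gives the rest of the chain. So \ref{chain} holds.

\begin{sublemma}
\label{clean}
Given a chain of length $g'(s)$, there is a clean chain of length $s$ whose cells are unions of cells of the given chain and whose witnesses are among those of the given chain.
\end{sublemma}

We use induction on $s$, the case $s = 1$ being trivial. Let $(B,W)$ be the last term of the given chain. Divide the other terms into $g'(s-1)$ intervals, each consisting of $3t$ consecutive terms. Consider one interval, and write $B_j = (A^1_j,A^2_j,A^3_j)$. For $c$ in $\{1,2,3\}$, call an index $j$ of the interval {\it $c$-leading} if it is the least member of some subset $J_c$ of the interval for which $\bigcup_{l \in J_c} A^c_l$ is null for $W$. By Lemma~\ref{zerosum}, any $t$ indices of the interval include one that is $c$-leading. Hence some index $j$ is $c$-leading for all three values of $c$. The three corresponding unions form a block $B'_j$ that is null for $W$. It is obtained from $B_j$ by adjoining cells of later blocks, and these are null for $W_j$. By \ref{witness}, $W_j$ is a witness for $B'_j$.

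The pairs $(B'_j,W_j)$, one from each interval, form a chain of length $g'(s-1)$. By induction, this yields a clean chain of length $s-1$. The blocks of the latter are null for $W$, and $B$ is null for each of its witnesses. Appending $(B,W)$ proves \ref{clean}.

If $m \ge g(g'(h))$, then there is a clean chain $(B_1,W_1),\dots,(B_h,W_h)$. By \ref{witness}, $N/F(B_1,\dots,B_h)$ is the required contraction.
\end{proof}

\begin{lemma}
\label{geometry}
For all $q \ge 2$ and $k \ge 1$, every matroid $M$ of order $q$ and sufficiently large rank has a full contraction of rank $k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic} and Theorem~\ref{cliques}, $M$ has a contraction of large rank with a spanning clique. Thus we may assume that $M$ is itself the contraction described in Lemma~\ref{planes}, with $h = k + \gq{k}$. Write $b_v$ for the edge $0v$, and $b_U$ for $\{b_v : v \in U\}$. The elements $b_v$ form a basis of $M$. Choose $k$ of the triples, declare them to be {\it used}, and let $S$ contain one vertex from each.

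We maintain a set $C$ of elements and a set $U \supseteq S$ of vertices of used triples so that
\begin{itemize}
\item[(a)] $C$ is spanned in $M$ by the elements $b_v$ with $v$ in a used triple; and
\item[(b)] $(M/C)|b_U$ is simple and has $b_S$ as a basis.
\end{itemize}
Initially, $C = \emptyset$ and $U = S$.

\begin{sublemma}
\label{step}
If some line of $(M/C)|b_U$ has at most $q$ elements, then, by using one more triple, we can enlarge $U$ by one vertex while maintaining {\rm (a)} and {\rm (b)}.
\end{sublemma}

Let $b_u$ and $b_v$ span such a line. Let $\{x,y,z\}$ be an unused triple, and let $P$ be the full plane $\cl_M(\{b_x,b_y,b_z\})$. By Lemma~\ref{basic}(ii), applied to a rank-$3$ contraction in which $P$ is spanning, $\si(M|P)$ is a projective plane of order $q$.

By (a) and (b), $b_S \cup \{b_x,b_y,b_z\}$ is independent in $M/C$. Hence $\{b_u,b_x,ux\}$ and $\{b_v,b_y,vy\}$ are triangles of $M/C$, and $b_S \cup \{ux,vy,b_z\}$ is independent there. Let $M_1 = M/(C \cup \{ux,vy\})$. Then $M_1|b_U = (M/C)|b_U$, and $b_z \notin \cl_{M_1}(b_S)$. Moreover, $b_x$ and $b_y$ are parallel in $M_1$ to $b_u$ and $b_v$, respectively. Therefore $\{b_x,b_y,b_z\}$ is independent in $M_1$, so $M_1|P = M|P$.

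The line of $P$ through $b_x$ and $b_y$ has $q+1$ points. So it contains a non-loop element $w$ that is parallel in $M_1$ to no member of $b_U$. Let $e$ be an element of a third point on the line of $P$ through $w$ and $b_z$. Since $w \in \cl_{M_1}(b_S)$ but $b_z \notin \cl_{M_1}(b_S)$, we have $e \notin \cl_{M_1}(b_S)$. Thus contracting $e$ does not alter the restriction to $\cl_{M_1}(b_S)$, and it makes $b_z$ parallel to $w$. Adding $ux$, $vy$, and $e$ to $C$ and adding $z$ to $U$ proves \ref{step}.

By Theorem~\ref{kung}, $|U| \le \gq{k}$ throughout, so we never run out of triples. When the process stops, $(M/C)|b_U$ is a simple rank-$k$ matroid in which every line has $q+1$ elements. By joining a point to the points of a hyperplane that avoids it, we see inductively that such a matroid has at least $1 + q\gq{k-1} = \gq{k}$ elements. Hence $b_U$ is full in $M/C$. Extend $b_S$ to a basis of $M/C$ and contract the added elements to finish the proof.
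\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
Take $k$ as in Lemma~\ref{fullminor}. If $r(M)$ is sufficiently large, then, by Lemma~\ref{geometry}, $M$ has a full contraction of rank $k$. So $q$ is a prime power and $M$ is $GF(q)$-representable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sticky}.]
Modular matroids are sticky \cite[Theorem 11.4.10]{oxbook}, so (iii) implies (i). Hochst\"attler and Wilhelmi~\cite{hw} proved that a matroid with a non-empty non-principal modular cut is not sticky, so (i) implies (ii).

Assume (ii). If two hyperplanes did not form a modular pair, then, together with $E(M)$, they would form a non-principal modular cut. Thus $M$ is hypermodular. By Lemma~\ref{order}, it has an order $q$, and $q \le \ell - 2$. By Theorem~\ref{main}, we may view $\si(M)$ as a spanning restriction of $PG(r-1,q)$. By Lemma~\ref{rigid}, every hyperplane of this geometry is spanned by a hyperplane of $M$. Suppose some point $x$ of the geometry is not in $\si(M)$. The flats of $M$ that span $x$ form a non-empty modular cut. The hyperplanes in this cut have intersection $\cl_M(\emptyset)$, which does not span $x$. So the cut is not principal; a contradiction. Hence (iii) holds.
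\end{proof}

\section{One Exceptional Element}
\label{exceptional}

The matroids that prove Theorem~\ref{sharp} are coextensions of parallel extensions of Dowling geometries~\cite{dowling}. Their elements are equations, in at most two variables, over a nearfield. Recall that a finite {\it nearfield} $D$ is an abelian group under addition in which the set $D^*$ of non-zero elements is a group under multiplication, $0x = 0$, and $a(x+y) = ax + ay$. The maps $x \mapsto ax + b$ with $a \neq 0$ form a sharply $2$-transitive group on $D$. There is a nearfield of order nine that is not a field, and the projective plane that it coordinatizes is not Desarguesian (see \cite{hp}).

\begin{proof}[Proof of Theorem~\ref{sharp}.]
\setcounter{theorem}{1}
\setcounter{sublemma}{0}
Let $D$ be this nearfield, let $q = 9$, and let $m = r-1$. Let $E$ consist of the equation $0 = 1$, which we call $p$, together with all of the equations
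$$x_i = b \qquad\text{and}\qquad x_j = ax_i + b \quad (i < j)$$
in the variables $x_1,\dots,x_m$, where $a \in D^*$ and $b \in D$. A subset of $E$ is {\it consistent} if it has a solution in $D^m$.

Let $Q$ be the rank-$m$ Dowling geometry over $D^*$. Define $\pi : E - p \to E(Q)$ by sending $x_i = b$ to the joint at $i$, and $x_j = ax_i + b$ to the edge from $i$ to $j$ with gain $a$. Let $\rho(X) = r_Q(\pi(X - p))$. Thus $m - \rho(X)$ is the number of balanced components of the gain graph on $\{1,\dots,m\}$ given by $X - p$. Here a component is {\it balanced} if it has no joint and the gains around each of its cycles multiply to $1$.

\begin{sublemma}
\label{solve}
Let $X \subseteq E - p$ and $e \in E - p$.
\begin{itemize}
\item[(i)] If $\rho(X) = |X|$, then $X$ has exactly $q^{m - \rho(X)}$ solutions.
\item[(ii)] If $\rho(X \cup e) = \rho(X)$, then $e$ holds for all or for none of the solutions of $X$.
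\item[(iii)] If $X$ is consistent, then it has exactly $q^{m - \rho(X)}$ solutions. If, in addition, $\rho(X \cup e) > \rho(X)$, then $X \cup e$ is consistent.
\end{itemize}
\end{sublemma}

In each component, the equations of a spanning tree express every variable bijectively in terms of any one of them. A joint then determines that variable. So does an unbalanced cycle: it gives an equation $x = ax + b$ with $a \neq 1$, and the additive map $x \mapsto x - ax$ is injective. When $\rho(X) = |X|$, each component is a tree, a tree with one joint, or a unicyclic graph whose cycle is unbalanced. This gives (i). In (ii), either all variables of $e$ lie in unbalanced components, and so are determined by $X$, or $e$ is an equation $x_j = ax_i + b$ and a path in $X$ implies that $x_j = ax_i + b'$ for some $b'$. Hence (ii) holds. For (iii), take $Y \subseteq X$ with $|Y| = \rho(Y) = \rho(X)$. By (ii), $X$ and $Y$ have the same solutions. Applying (i) to $Y$ and to $Y \cup e$ completes the proof of \ref{solve}.

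For $X \subseteq E$, let $r_M(X)$ be $\rho(X)$ if $X$ is consistent, and $\rho(X) + 1$ otherwise. By \ref{solve}(iii), adding an element to a set increases $r_M$ by zero or one. If $r_M(X \cup e) = r_M(X \cup f) = r_M(X)$, then adding $e$ or $f$ to $X$ changes neither $\rho$ nor consistency, so, by \ref{solve}(ii), $r_M(X \cup \{e,f\}) = r_M(X)$. Hence $r_M$ is the rank function of a matroid $M$ of rank $r$. Two distinct equations with the same image under $\pi$ have no common solution, so $M$ is simple. As $M/p$ is a parallel extension of $Q$ and $p$ is not a coloop, $M$ is connected.

Every inconsistent set spans $p$. Therefore the hyperplanes that avoid $p$ are the sets $H_s$, for $s$ in $D^m$, where $H_s$ consists of the equations satisfied by $s$. By \ref{solve}(iii), a coline that avoids $p$ lies in $q$ of these hyperplanes, and it lies in one hyperplane containing $p$. A coline that contains $p$ also lies in $q+1$ hyperplanes, since each rank-$2$ contraction of $Q$ simplifies to the rank-$2$ Dowling geometry over $D^*$. Thus $M$ has no $U_{2,11}$-minor.

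\begin{sublemma}
\label{almost}
Each $H_s$ meets every other hyperplane $H$ in a coline.
\end{sublemma}

The map $\pi$ is an isomorphism from $M|H_s$ to $Q$. If $p \in H$, then $H - p$ is the preimage of a hyperplane of $Q$, so $r_M(H \cap H_s) = m-1$. Now let $H = H_{s'}$ with $s' \neq s$. Then $H \cap H_s$ contains the equation $x_i = s_i$ whenever $s_i = s'_i$. By $2$-transitivity, it also contains an equation linking each two of the remaining variables. So again its rank is $m-1$, and \ref{almost} holds.

Finally, the equations involving only $x_1$ and $x_2$ are the lines of the affine plane over $D$. Regard $p$ as its line at infinity. Three of these lines are dependent in $M$ exactly when they are concurrent in the projective plane over $D$. Hence $M$ has the dual of that plane, which is not Desarguesian, as a restriction. If $M$ had a modular extension, then, being simple and connected of rank at least four, it would be a restriction of a projective geometry of rank at least four. Every projective plane contained in such a geometry is Desarguesian. So $M$ has no modular extension.
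\end{proof}

\end{document}
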